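# The exact complexity of the deterministic and nondeterministic co-lex width of a regular language

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker et al. decide in time O(m^p) whether the language of a DFA with m transitions has deterministic co-lex width less than p. They also prove the problem coNP-hard. For the nondeterministic width, their theorem covers only width 1, and they leave computability open. We determine the complexity of both problems. The deterministic problem is PSPACE-complete, and it is XNL-complete when parameterized by p. The nondeterministic width is computable, and its decision problem is NEXP-complete for both DFA and NFA inputs. For DFA inputs and fixed k, nondeterministic width at most k can be decided in NP. This problem is in P for k ≤ 2 and NP-complete for k ≥ 13.

## 1. Previous work and new results

The co-lex width of an automaton measures how far its states are from being totally sortable, and it controls the cost of compressing and indexing the automaton [3]. For a regular language L, let wd(L) be the least width of a DFA accepting L, and let wn(L) be the least width of an NFA accepting L.

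The best previous results known to me are the following.

- Alanko et al. [1] showed that wd(L) = 1 if and only if wn(L) = 1, and that this is decidable in polynomial time from a DFA. From an NFA it is PSPACE-complete [4].
- Cotumaccio et al. [3] decided wd(L) < p from a DFA with m transitions in time m^{O(p)}.
- Becker et al. [2] improved this to O(m^p). By a reduction from CNF satisfiability they proved coNP-hardness, and they excluded time O(m^{p−ε}) under SETH and time m^{o(p)} under ETH. Manuscripts from October 2026 report a refutation of ETH, and hence of SETH (see [5]), so weaker assumptions are now needed.
- For k ≥ 2, it was not known whether wn(L) ≤ k is decidable. As explained in [2], no bound was known on the size of an NFA of minimum width.

All our hardness results hold for DFAs over a binary alphabet.

**Theorem A (deterministic width).** Consider the problem of deciding wd(L) < p, given p and a DFA for L with n states and m transitions.

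1. The problem is PSPACE-complete. For some constant c > 0, even approximating wd(L) within a factor n^c is PSPACE-hard.
2. Parameterized by p, it is complete for XNL, the class of problems solvable in nondeterministic space f(p)·log(input length) for a computable f.
3. Fix p ≥ 2 and 0 < ε ≤ 1. An O(m^{p−ε})-time algorithm would evaluate arbitrary quantified Boolean formulas with s variables and length ℓ in time 2^{(1−ε/p)s}·poly(ℓ).

Part 3 contains the SETH bound of [2] as a special case. We do not lower the exponent of the O(m^p) algorithm; part 3 shows that it is optimal under a much weaker assumption. Becker et al. also ask whether time O(m^p) can be achieved in polynomial space. By part 2, a positive answer would refute the Slice-wise Polynomial Space Conjecture [6].

**Theorem B (nondeterministic width).**

1. The value wn(L), and an NFA attaining it, are computable. If L has an n-state DFA over Σ, some NFA of minimum width has at most (|Σ|+1)^{2^{O(n)}} states.
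2. Deciding wn(L) ≤ k, with k part of the input, is NEXP-complete. This holds whether L is given by a DFA or by an NFA.
3. For DFA inputs and every fixed k, the problem is in NP. It is in P for k ≤ 2 and NP-complete for k ≥ 13.

The main tool is a finite characterization of wn (Theorem 5).

**Credit for techniques.** Inserting idempotent words at locally recognizable positions comes from the delay theorem of semigroup theory [7]; Salo and Törmä use a related marker argument [8]. Representing NFA states by sets of DFA states goes back to Kameda and Weiner [9]. Theorem A adapts the distribution of a computation among several automata [10, 11] and verification by fingerprints [12].

## 2. Preliminaries

Languages are nonempty. Automata have one initial state and no ε-transitions, and DFAs may be partial. Useless states are deleted. We write I_u for the set of words reaching state u.

The alphabet Σ is ordered. The co-lex order ≺ compares words from right to left, and a proper suffix of a word is smaller than the word. The order extends to left-infinite words such as γ^ω = …γγγ. Every finite word lies on one of the two *sides* of a left-infinite word. A set of words is *convex* if it is an interval of (Σ*, ≺).

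Let λ(u) be the set of labels entering u. For the initial state, add a symbol # smaller than all letters. Following [3], a *co-lex order* of an NFA is a partial order on its states such that, whenever u < v:

- **(C1)** max λ(u) ≤ min λ(v);
- **(C2)** if u′ → u and v′ → v are transitions with the same label, then u′ ≤ v′.

The *width* of the NFA is the minimum, over its co-lex orders, of the size of a largest antichain.

For Theorem A we use the following result.

**Fact 1** (Becker et al. [2, Section 3]). For p ≥ 2, wd(L) ≥ p if and only if the minimum DFA has p distinct states, all fixed by one nonempty word, whose intervals {α ∈ Σ* : inf I_u ≺ α ≺ sup I_u} intersect pairwise.

The next lemma is known [3]. We include its short proof.

**Lemma 2.** If u < v in a co-lex order, α ∈ I_u, β ∈ I_v and β ⪯ α, then α, β ∈ I_u ∩ I_v.

*Proof.* We use induction on |β|. By (C1), v is not initial, so β and α are nonempty. By (C1) and β ⪯ α, they have the same last letter. Write α = α′a and β = β′a, so that β′ ⪯ α′. Choose a-predecessors u′ of u and v′ of v with α′ ∈ I_{u′} and β′ ∈ I_{v′}. By (C2), u′ ≤ v′. Then α′, β′ ∈ I_{u′} ∩ I_{v′}, trivially if u′ = v′ and by induction otherwise. Now append a. ∎

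**Lemma 3 (traces).** Let N be an NFA of width at most k.

**(a)** Suppose that γ is nonempty and all words of a set Z lie on one side of γ^ω. Then there is a positive power g of γ for which the sets {α ∈ Z : αg ∈ I_u} take at most k distinct nonempty values as u varies.

**(b)** If y^ω ≠ y′^ω, the same conclusion holds with Z = Σ* for some g ∈ {y, y′}⁺.

We call these nonempty sets *traces*.

*Proof.* (a) Choose a positive power g of γ whose transition relation in N is idempotent. For i ≥ 1, the words αg^i and αg then reach the same states.

Suppose u < v, with α in the trace of u and β in the trace of v. There are i, j ≥ 1 with βg^j ⪯ αg^i. If Z lies below γ^ω, take j = 1 and i large. If Z lies above, take i = 1 and j large. By Lemma 2, α and β belong to both traces. Thus comparable states with nonempty traces have equal traces, and representatives of distinct traces form an antichain.

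(b) Choose a power h of y′ that is not a suffix of y^ω. All words of Σ*h lie on one side of y^ω. Apply (a) to this set and y, obtaining y^i, and take g = hy^i. ∎

**Lemma 4.** Let ≡ be a right congruence of finite index with convex classes. Assume that {ε} is a class and that equivalent nonempty words have the same last letter. If the words of each class together reach at most k states of an NFA N, then wn(L(N)) ≤ k.

*Proof.* Take the product of N with the automaton of classes. Put (B,u) < (C,v) when class B precedes class C. Condition (C1) is immediate. If B′a ⊆ B, C′a ⊆ C and B precedes C, then B′ precedes C′, which gives (C2). Every antichain lies over a single class, so it has at most k reachable states. Deleting useless states preserves both conditions. ∎

## 3. A finite characterization of the nondeterministic width

Fix a DFA for L with state set Q, initial state q₀, final states F and n = |Q|. For R ⊆ Q, let R·x be the set of those states q·x, q ∈ R, that are defined. Write P →ₓ P′ if, for **every** q ∈ P, the state q·x is defined and belongs to P′.

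### 3.1 Sites and covers

A *loop* of a set R ⊆ Q, possibly empty, is a nonempty word y with R·y = R. A loop permutes R, so some power of it fixes R pointwise. Call R:

- *recurrent* if it has a loop;
- *flexible* if it has loops y, y′ with y^ω ≠ y′^ω;
- *rigid* if it is recurrent but not flexible.

Fix a family ℛ of recurrent sets that contains every recurrent set of the form Q·z. Fix D ≥ |ℛ| such that each member of ℛ has a loop of length at most D. One may always take D = 2^n.

Let Ξ consist of the words y^ω, where y is a loop of a rigid member of ℛ, together with all words obtained from these by deleting finitely many last letters. Then |Ξ| ≤ D², and each ξ ∈ Ξ equals γ^ω for some γ with |γ| ≤ D.

Put T = nD², and let z_ξ be the suffix of ξ of length T. Any two members of Ξ have a common period of at most D², so the words z_ξ are distinct. Every length-T factor of a member of Ξ is one of the z_ξ.

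Two finite words are in the same *cell* if they lie on the same side of every ξ ∈ Ξ. There are at most D²+1 cells, and they are convex. They form a right congruence, because the comparison of αa with ξb is decided either by a and b or by the comparison of α with ξ.

A *site* o has a set of states E_o and a set of words H_o. There are three kinds of sites.

- The *root* has E_o = {q₀} and H_o = {ε}.
- Each flexible R ∈ ℛ gives a *flexible site*, with E_o = R and H_o = Σ*.
- Each pair o = (ξ,H), where ξ ∈ Ξ, H is a cell and B_o := H ∩ Σ*z_ξ is nonempty, gives a *periodic site*. Here H_o = H, and E_o is the set of states reached by words of B_o.

A word x is a *link* from o to a non-root site o′ if

E_o·x ⊆ E_{o′} and H_o x ⊆ H_{o′}.

A *route* is a sequence o₀, x₁, o₁, …, x_r, o_r, y, with r ≥ 0, such that o₀ is the root, each x_i is a link from o_{i−1} to o_i, and x₁⋯x_r y ∈ L.

A *k-cover* assigns to each site o a family S(o) of at most k subsets of E_o, with S(root) = {{q₀}}, such that every route admits sets P_i ∈ S(o_i) with

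P₀ →_{x₁} P₁ →_{x₂} ⋯ →_{x_r} P_r →_y F.

**Theorem 5.** For k ≥ 1, wn(L) ≤ k if and only if a k-cover exists.

### 3.2 From an NFA to a cover

Let N accept L with width at most k. We first find, for every site o, a word g_o such that:

1. g_o fixes E_o pointwise;
2. H_o g_o ⊆ H_o;
3. the sets {α ∈ H_o : αg_o ∈ I_u}, for states u of N, take at most k nonempty values.

For the root, take ε. For a flexible site, replace its two loops by powers that fix E_o pointwise and apply Lemma 3(b).

For a periodic site o = (ξ,H), write ξ = γ^ω with |γ| ≤ D, and let α ∈ B_o. Both α and αγ end in z_ξ, which decides their comparisons with all other members of Ξ. They also lie on the same side of ξ = ξγ. Hence αγ ∈ H, and so Hγ ⊆ H. Moreover α ends in γ^n, so q₀·α, if defined, lies on a cycle of the map induced by γ. Therefore γ^{n!} fixes E_o pointwise. Apply Lemma 3(a) to γ^{n!} and H.

Now define

P(o,u) = E_o ∩ {q₀·α : α ∈ H_o, αg_o ∈ I_u},

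and let S(o) consist of the nonempty sets P(o,u). By property 3, |S(o)| ≤ k. Also S(root) = {{q₀}}.

Consider a route, and write g_i for g_{o_i}. By induction, q₀·x₁⋯x_i ∈ E_{o_i}. Property 1 therefore gives x₁g₁⋯x_r g_r y ∈ L. Take an accepting run of N on this word. Let u₀ be its initial state and u_i its state after g_i. Put P_i = P(o_i,u_i), so that P₀ = {q₀}.

Let q = q₀·α ∈ P_{i−1}, where α ∈ H_{o_{i−1}} and αg_{i−1} ∈ I_{u_{i−1}}. Put α′ = αg_{i−1}x_i. Then α′ ∈ H_{o_i} and α′g_i ∈ I_{u_i}. In particular, α′ is a prefix of a word of L. So q₀·α′ = q·x_i is defined, and it lies in E_{o_i} because x_i is a link. Hence it lies in P_i.

This proves P_{i−1} →_{x_i} P_i, and by induction every P_i is nonempty. Finally, αg_r ∈ I_{u_r} implies αg_r y ∈ L, so P_r →_y F. Thus S is a k-cover.

### 3.3 From a cover to an NFA

A *marker* is a word of one of two types:

- a *periodic marker* z_ξ;
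- a *flexible marker* z₁z₂, where |z₁| ≥ T, |z₂| = T and Q·z₁ is flexible.

The length of a marker determines its type. A marker is *minimal* if no proper factor of it is a marker.

**Claim 1.** Every word z of length K = (2^n+2)T contains a marker.

*Proof.* Consider the 2^n·T+1 sets Q·z[1..i] for T ≤ i ≤ K−T. If one of them is flexible, then z[1..i+T] is a marker. Otherwise, some set occurs at least T+1 times. This set is rigid, belongs to ℛ, and has a loop of length at least T that is a factor of z. The last T letters of that loop form a periodic marker. ∎

In a word w, no occurrence of a minimal marker contains another. The occurrences are therefore ordered in the same way by their starts and by their ends. We give each occurrence a *checkpoint*, which is a prefix of w, and a site.

- For z_ξ, the checkpoint α ends where the marker ends. The site is (ξ, cell of α).
- For z₁z₂, the checkpoint ends where z₁ ends. The site is Q·z₁.

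We also count ε as the first checkpoint, with the root as its site.

**Claim 2.** Let α and α′ be consecutive checkpoints in this order, with sites o and o′. Then α′ = αx for a link x from o to o′.

*Proof.* By construction α′ ∈ H_{o′}, and q₀·α′ belongs to E_{o′} if it is defined. This settles the case where o is the root. Otherwise, let the two markers occupy positions [i,j] and [i′,j′], where i < i′ and j < j′.

*Case 1: o′ is flexible, with marker z₁′z₂′.* Here |α′| = j′−T. If o is flexible, then |α| = j−T < |α′|. If o is periodic, then |α| = i+T−1 < i′+T−1 ≤ |α′|. So α′ = αx for some x.

Let z be the part of the first marker up to its checkpoint. For both types of marker, E_o ⊆ Q·z. Since zx ends in z₁′,

E_o·x ⊆ Q·zx ⊆ Q·z₁′ = E_{o′}.

The other inclusion holds because H_{o′} = Σ*.

*Case 2: both sites are periodic, with markers z_ξ and z_{ξ′}.* Here x = w[j+1..j′]. Cells form a right congruence, so H_o x ⊆ H_{o′}. Since z_ξ x ends in z_{ξ′}, we have B_o x ⊆ B_{o′}. Hence E_o·x ⊆ E_{o′}.

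*Case 3: o is flexible, with marker z₁z₂, and o′ is periodic, with marker z_{ξ′}.* The word x = w[j−T+1..j′] starts with z₂ and ends with z_{ξ′}. By minimality, z₂ is not a periodic marker, so x is not a suffix of any member of Ξ. All words of Σ*x therefore lie in one cell, namely that of α′. Thus Σ*x ⊆ B_{o′}. Since every state is reachable, Q·x ⊆ E_{o′}. ∎

For a word w, let o(w) be the site of its last checkpoint, and let t(w) be the part of w after that checkpoint.

Define w ≡ w′ if either w = w′, or w = βz and w′ = β′z where |z| = K and β, β′ lie in the same cell. This is a right congruence of the kind required in Lemma 4. By Claim 1, the last minimal marker of βz lies inside z. Hence o(w), t(w), and whether w ends in a minimal marker, depend only on the class [w].

Given a k-cover S, build an NFA with states ([w],P), where P ∈ S(o(w)). The initial state is ([ε],{q₀}). The state ([w],P) is final if P →_{t(w)} F. Its transitions on a letter a are as follows.

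- If wa does not end in a minimal marker, go to ([wa],P).
- Otherwise, Claim 2 gives t(w)a = x·t(wa) for a link x. Go to every state ([wa],P′) with P →ₓ P′.

Suppose that w = α·t(w) reaches ([w],P). By induction on |w|, the state q₀·α is defined and belongs to P. So every accepted word lies in L.

Conversely, by Claim 2 the checkpoints of a word of L form a route. The cover supplies an accepting run along this route.

The words of each class reach at most k states, so Lemma 4 gives wn(L) ≤ k. This proves Theorem 5. ∎

The construction is effective. With D = 2^n we have K = 2^{O(n)}, and we may assume k ≤ n. This gives the size bound in Theorem B(1).

## 4. Algorithms for the nondeterministic width

### 4.1 Checking a cover

Let M bound, for each member of ℛ and each set E_o, the number of distinct partial maps that words induce on that set. We may take D = max(|ℛ|, M).

**Lemma 6.** Given ℛ, one can construct the sites and check a proposed k-cover in time polynomial in n, |Σ|, D and 2^k.

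*Proof.* The loops of R are recognized by the automaton on the at most M sets R·x. Find a shortest loop. The set R is rigid exactly when all its loops are powers of the primitive root of this loop, and this is a DFA inclusion test.

We thus obtain Ξ. The automaton of cells is built by exploring from ε and comparing representative words with Ξ. Each periodic set E_o is found by reachability in the product of the DFA, the cell automaton and an automaton for Σ*z_ξ.

Appending a word preserves the co-lex order. To test H_o x ⊆ H_{o′}, it therefore suffices to follow the first and last cells that meet H_o. So an automaton with at most M(D²+1)² states, reading x, determines both the action of x on E_o and the sites to which x is a link from o.

Now search the graph of triples (o,q,𝒫), where q ∈ E_o is the current DFA state and 𝒫 ⊆ S(o) is the family of currently reachable sets. Start at (root, q₀, {{q₀}}). A link x from o to o′, with q·x defined, leads to

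(o′, q·x, {P′ ∈ S(o′) : P →ₓ P′ for some P ∈ 𝒫}).

The proposed cover fails exactly when some reachable triple admits a word y such that q·y ∈ F but no P ∈ 𝒫 satisfies P →_y F. The edges and this last condition can be read off the automata just described. ∎

### 4.2 Membership in NEXP

Suppose the input is an NFA with r states. If k ≥ r, accept, because equality is a co-lex order.

Otherwise, use the trimmed subset automaton. It has at most 2^r states. Words induce at most 2^{r²} maps on it, since the map of a word is determined by its Boolean transition matrix. Enumerate these maps, and let ℛ consist of the recurrent sets Q·z.

All quantities in Lemma 6 are now singly exponential in the input length. Guess a k-cover and check it. This proves membership in NEXP and completes Theorem B(1).

### 4.3 Membership in NP for fixed k

Minimize the input DFA. We claim that, if wn(L) ≤ k, no set of 2^{k+1}−1 states is recurrent.

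Suppose that a nonempty word γ fixes such a set pointwise. Choose a word α_q reaching each of its states. At least 2^k of these words lie on one side of γ^ω. Apply Lemma 3(a) to them, for an NFA of width at most k. The words α_q g have distinct nonempty residual languages. So the words α_q belong to distinct nonempty collections of traces. There are at most 2^k−1 such collections, a contradiction.

We test for such a recurrent set in polynomial time and reject if there is one. Subsets of recurrent sets are recurrent, so otherwise all recurrent sets have size less than 2^{k+1}. This includes the periodic sets E_o, which are fixed by γ^{n!} as shown in Section 3.2.

Let ℛ be the family of all recurrent sets. Both |ℛ| and M are at most (n+1)^{2^{k+1}}. By Lemma 6, a k-cover is a polynomial-size certificate that can be checked in polynomial time.

### 4.4 Polynomial time for k = 2

The case k = 1 is known [1]. For k = 2, continue with the setting of Section 4.3, and let L_q be the language accepted from state q. We show that wn(L) ≤ 2 is equivalent to the following condition, which can be tested in polynomial time.

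(∗) Every E_o has a subset G_o of size at most 2 such that each L_q, q ∈ E_o, is a union of languages L_b with b ∈ G_o.

Suppose N accepts L with width at most 2, and take the words g_o of Section 3.2. Let Y₁ and Y₂ be the languages accepted from the states having the first and the second trace at o; if there is no such trace, take the empty language. Each q ∈ E_o equals q₀·αg_o for some α ∈ H_o. Hence L_q ∈ {Y₁, Y₂, Y₁∪Y₂}. Since the DFA is minimum, either |E_o| ≤ 2 or all three languages occur. In both cases (∗) holds.

Conversely, assume (∗). Let S(o) consist of the sets {q ∈ E_o : L_b ⊆ L_q} for b ∈ G_o. Along a route, start with b₀ = q₀. By (∗), we can successively choose b_i ∈ G_{o_i} with

x_{i+1}⋯x_r y ∈ L_{b_i} ⊆ L_{b_{i−1}·x_i}.

The corresponding sets satisfy P_{i−1} →_{x_i} P_i and P_r →_y F. Thus S is a 2-cover.

## 5. Hardness of the nondeterministic width

### 5.1 Coding and testers

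Our reductions describe a language Λ over a large alphabet, whose letters are bit strings of a common length. The actual language L is obtained by coding each letter b₁⋯b_r as

11 0b₁ 0b₂ ⋯ 0b_r 0.

In a concatenation of codewords, 11 occurs only at the start of a codeword. We identify letters with their codes.

**Lemma 7.** Let k ≥ 1. Suppose Λ has an NFA in which each letter enters at most k states. Then wn(L) ≤ k.

*Proof.* Simulate the NFA while buffering the incomplete codeword. If codewords have length d, the last 2d bits determine the buffer and the last complete letter. Apply Lemma 4 to the congruence "same last 2d bits", with shorter words forming singleton classes. ∎

Some letters will be called *moves*. A *tester* has a finite set of memory values and a function mem from moves to memory values. Given its current memory and a move x, it either fails, or passes and takes memory mem(x). Its *size* is the number of states of a DFA that does this while reading x bit by bit, with one starting state for each memory value.

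Every move contains a *spare bit* that has no effect on anything.

### 5.2 The reduction

We reduce from 3-colourability of a graph with vertex set V = {0,1}^r. This problem is NP-complete for explicit graphs, and NEXP-complete when the edge relation is given by a circuit [13].

A move contains a source vertex u, a target vertex v and a type, *stay* or *edge*. In the circuit case it also contains proposed values for all gates. A stay move is *legal* if u = v. An edge move is legal if uv is an edge and, in the circuit case, the gate values are correct. Illegal moves also belong to the alphabet.

We use testers 1, …, t whose memories mem_j(v) depend only on the target vertex v of the last move. We require that, starting from the memories mem_j(v), all testers pass x if and only if x is legal and has source v.

- For an explicit graph, one tester of polynomial size suffices. It stores v.
- For a circuit, use one tester for each bit of v, and one for each clause of a CNF expressing legality.

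Let J = {a₁,a₂,a₃,b₁,b₂,b₃}. Let G be any fixed finite set containing J and four further symbols c₁, c₂, c₃, ⊤. Stay moves act on G as the identity. Edge moves act by

a₁ ↦ a₁,  b_i ↦ c_i,  all other symbols ↦ ⊤.

These actions ignore legality. Say that g ∈ G *forbids* z ∈ J if (g,z) is one of

(a_i,a_j) with i ≠ j,  (b_i,b_j) with i ≠ j,  (c_i,b_i).

Words of Λ consist of a start letter, a sequence of moves and an end letter. Besides its initial and accepting states, the DFA has *free states* g ∈ G and *helper states* (g,j) ∈ G×{1,…,t}. A helper (g,j) also carries the memory of tester j. The transitions are as follows.

- **Start letters.** The letter ⟨g,v⟩ enters the free state g. The letter ⟨(g,j),v⟩ enters the helper (g,j) with memory mem_j(v).
- **Moves.** On a move x, a free state g goes to g·x. A helper (g,j) *escapes* to the free state g·x if tester j fails, or if x is an edge move and g ≠ a₁. Otherwise it remains (g,j) and updates its memory. In that case g·x = g.
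- **End letters.** A free state g accepts ⟨(g,j)⟩ for every j, and ⟨z⟩ for every z ∈ J not forbidden by g. A helper (g,j) accepts ⟨(g,j)⟩, and ⟨z⟩ for every z ∈ J∖{g} not forbidden by g.

The DFA runs at most one tester at a time. So the coded language L has a binary DFA that can be constructed in polynomial time. Put k = |G|·t+3.

**Proposition 8.** The graph is 3-colourable if and only if wn(L) ≤ k.

Circuits give NEXP-hardness. Explicit graphs have t = 1, and choosing |G| = k−3 gives NP-hardness for each k ≥ 13. So the proposition completes Theorem B.

### 5.3 Proof of Proposition 8

Let Λ_g be the language accepted from the free state g. Let Λ_{g,j,v} be the language accepted from the helper (g,j) with memory mem_j(v).

For g ∈ J, let W_{g,v} consist of the words x₁⋯x_h⟨g⟩, h ≥ 0, in which the moves form a legal walk from v, and are all stay moves unless g = a₁. For g ∉ J, let W_{g,v} be empty. Then

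Λ_g = W_{g,v} ∪ ⋃_j Λ_{g,j,v},  and  W_{g,v} ∩ Λ_{g,j,v} = ∅ for all j.  (1)

Indeed, a helper that escapes behaves from then on exactly like the free state. No helper escapes exactly when the moves form a legal walk from v that uses only stay moves unless g = a₁. In that case the helpers together accept precisely the end letters accepted by g, except ⟨g⟩.

**From a colouring to an NFA.** Let χ be a proper colouring. For each v, choose a permutation π_v of {1,2,3} with π_v(1) = χ(v).

Create three *main states* (v,i) for each v. The state (v,i) *represents* a_i and b_{π_v(i)}, and it accepts the end letters of these two symbols. It loops on legal stay moves at v. A legal edge move from u to v takes (u,1) to (v,1). Main states have no other transitions.

If a main state at v represents g, its language clearly contains W_{g,v}. Its language is also contained in Λ_g, as the following cases show.

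- If there is no edge move, g does not change, and it forbids neither of the two represented symbols.
- If there are edge moves and g = a₁, the symbol remains a₁. It forbids neither a₁ nor any b_i.
- If there are edge moves and g ≠ a₁, then g = b_{χ(v)}. After exactly one edge move, to a neighbour v′, the symbol is c_{χ(v)}. It forbids neither a₁ nor b_{χ(v′)}, because χ is proper. After further edge moves the symbol is ⊤, which forbids nothing.

Add the initial state, the accepting state and helper states (v,g,j). Let U(v,g) contain the states (v,g,j) for all j and, if g ∈ J, the main state at v representing g. The initial state and the helpers imitate the DFA, with v recording the vertex of the start letter or the target of the last move. There is one change: a transition into a free state g is replaced by transitions into all states of U(v,g).

By (1) and induction on word length, (v,g,j) accepts Λ_{g,j,v}, and U(v,g) accepts Λ_g. So the NFA accepts Λ. A start letter or a move enters only the k states belonging to one vertex, and an end letter enters one state. Lemma 7 gives wn(L) ≤ k.

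**From an NFA to a colouring.** Let N accept L with width at most k. For each v, apply Lemma 3(b) to two legal stay moves at v that differ in the spare bit. We get a product e_v of such moves with at most k traces.

Say that a trace X at v *serves* a pair (α,β) if α ∈ X and X e_v β ⊆ L. In an accepting run on αe_vβ, the trace of the state after e_v serves (α,β). If one trace serves both (α,β) and (α′,β′), then αe_vβ′ and α′e_vβ both belong to L.

For helpers h and h′, the word ⟨h,v⟩e_v⟨h′⟩ is in L exactly when h = h′. Choose a trace serving each *helper pair* (⟨h,v⟩,⟨h⟩). These |G|·t traces are distinct. At most three traces remain, and we call them *main traces*.

Call (α,β) *tight* at v if α leads the DFA to a free state g and β ∈ W_{g,v}. No trace serves both a tight pair and the helper pair of some h = (g′,j):

- if g′ ≠ g, then αe_v⟨h⟩ ∉ L;
- if g′ = g, then ⟨h,v⟩e_vβ ∉ L, by (1).

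So only main traces serve tight pairs.

The six pairs (⟨g,v⟩,⟨g⟩), g ∈ J, are tight. No trace serves two of the a-pairs or two of the b-pairs. Hence there are exactly three main traces, and each serves one a-pair and one b-pair.

Let X_v be the main trace serving the a₁-pair. Define χ(v) so that X_v also serves the b_{χ(v)}-pair. Distinct symbols a_i forbid each other. Therefore X_v is the only main trace containing ⟨a₁,v⟩, and the only main trace X with X e_v⟨a₁⟩ ⊆ L.

Let x be a legal edge move from u to v, and take an accepting run on

⟨a₁,u⟩ e_u x e_v ⟨a₁⟩.

The pairs surrounding e_u and e_v are tight at u and v respectively. So the states after these two factors have traces X_u and X_v.

Since ⟨b_{χ(u)},u⟩ ∈ X_u, we may replace the beginning of the run. This gives ⟨b_{χ(u)},u⟩e_u x ∈ X_v, and therefore

⟨b_{χ(u)},u⟩ e_u x e_v ⟨b_{χ(v)}⟩ ∈ L.

Before the last letter, the DFA is in the free state c_{χ(u)}, which forbids b_{χ(u)}. Hence χ(u) ≠ χ(v), and χ is proper. ∎

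## 6. The deterministic width: proof of Theorem A

### 6.1 Upper bounds

Usefulness and equivalence of DFA states are decidable in NL, which is closed under complement. So the minimum DFA can be accessed in nondeterministic logarithmic space.

To check Fact 1, guess the p states, and then guess their common loop letter by letter. The intervals of u and v intersect exactly when there are words β₁, β₂ ∈ I_u, β₃, β₄ ∈ I_v and α with β₁ ≺ α ≺ β₂ and β₃ ≺ α ≺ β₄. These five words can be guessed simultaneously, from right to left, in logarithmic space.

Thus wd(L) ≥ p is decidable in nondeterministic space O(p log m). By the Immerman–Szelepcsényi theorem, so is wd(L) < p. The problem is therefore in XNL. Since the answer is trivial for p > n, Savitch's theorem puts it in PSPACE.

### 6.2 From testers to width

Given testers 1, …, t, let Λ consist of the words

⟨j,c⟩ x₁⋯x_r ⟨j⟩  (r ≥ 0)

such that tester j, started with memory c, passes all the moves. The coded language L has a DFA whose size is at most the sum of the tester sizes times a polynomial in the letter length.

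Tester j *accepts* a nonempty cyclic sequence x₁, …, x_r if it passes all these moves when started with memory mem_j(x_r). Let ν be the largest number of testers accepting a common cyclic sequence.

**Lemma 9.** wd(L) = wn(L) = max(ν,1).

*Proof.* Suppose ν testers accept x₁, …, x_r. Let y be the code of this sequence, and obtain y′ by flipping one spare bit. For every g ∈ {y,y′}⁺, and all i, j among these testers,

⟨i, mem_i(x_r)⟩ g ⟨j⟩ ∈ L if and only if i = j.

So every NFA for L has at least ν distinct traces for g. Lemma 3(b) gives wn(L) ≥ ν.

Conversely, suppose wd(L) ≥ p ≥ 2. Fact 1 gives words α₁, …, α_p that reach distinct states of the minimum DFA, all fixed by a nonempty word γ. Each right-infinite word α_iγγ⋯ codes a start letter for some tester j_i, followed by infinitely many moves that j_i passes.

The occurrences of 11 determine the parsing. So the parsings of γγ⋯ eventually agree for all i and are periodic. Hence j₁, …, j_p accept a common cyclic sequence.

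For large h, the residual language after α_iγ^h depends only on j_i, the last complete move and the incomplete codeword. The last two do not depend on i. The p residual languages are distinct, so the j_i are distinct, and ν ≥ p. Since 1 ≤ wn(L) ≤ wd(L), the lemma follows. ∎

### 6.3 Boolean programs

A *Boolean program* has s bits, a set of locations and a list of instructions of the form "at location q, if bit i equals b, set it to b′ and go to q′". Several instructions may apply at once. Let ℓ ≥ s be the size of the program. Call the program *cyclic* if its graph of all configurations has a cycle. We use two standard encodings.

*Space-bounded machines.* Consider a nondeterministic machine using space σ on an input of length r, where σ ≥ log r. It gives a program with O(σ) bits and size poly(r,σ) that is cyclic exactly when the machine accepts.

Store the machine state and head positions in the location. After each simulated step, increment a counter with O(σ) bits, and halt on overflow. On acceptance, reset all bits and restart. Incrementing and resetting use loop-free code. So every infinite run restarts infinitely often and contains an accepting computation. Conversely, a shortest accepting computation does not overflow a large enough counter, and it yields a cycle.

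*Quantified formulas.* A closed formula with s variables, each quantified once, gives a program of polynomial size with s bits that is cyclic exactly when the formula is true.

A location names a subformula and says either "enter" or "return value b". Connectives use short-circuit evaluation. On entering a quantifier, set its variable to 0 and enter its body. When the body returns b, return b if that decides the quantifier or if the variable is already 1. Otherwise set the variable to 1 and enter the body again.

By structural induction, execution eventually leaves every subformula, from any configuration. At the root, restart on true and halt on false. Every infinite run then contains a complete evaluation with result true.

### 6.4 Parts 2 and 3

Split the s bits of a program into p blocks of at most ⌈s/p⌉ bits. A move lists an instruction, followed by the new values of all bits.

Tester j remembers the location and block j. It checks that the instruction starts at the stored location. If the instruction concerns a bit of block j, it checks the guard and updates that bit. It then compares its block with the values listed in the move, and stores the new location.

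Each tester has size 2^{⌈s/p⌉}·poly(ℓ). All p testers accept a common cyclic sequence exactly when the program is cyclic. By Lemma 9, for p ≥ 2 we obtain a binary DFA with

m ≤ 2^{⌈s/p⌉}·poly(ℓ,p)

such that wd(L) < p exactly when the program is not cyclic.

For fixed p, an O(m^{p−ε})-time algorithm therefore decides cyclicity in time 2^{(1−ε/p)s}·poly(ℓ). Applied to quantified formulas, this proves part 3.

For an XNL problem with parameter κ and input length r, the program has at most f(κ)⌈log r⌉ bits, for some computable f ≥ 2. Take p = f(κ). The DFA has size poly(r,f(κ)) and can be generated in space logarithmic in that size. Since XNL is closed under complement, this proves part 2.

### 6.5 Part 1

By Section 6.3, cyclicity is PSPACE-hard. Express the step relation of a program as ∃w φ(u,v,w), where φ is a CNF of polynomial size. By padding, assume that φ has ℓ ≥ 2 clauses and that u, v and w are ℓ-bit numbers.

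A move is now a list of ℓ triples (u_i,v_i,w_i). For each of the first ℓ² primes π, take a tester whose memory is v₁ mod π. It checks that:

- the i-th triple satisfies the i-th clause, for every i;
- all triples are congruent modulo π, coordinate by coordinate;
- u₁ is congruent to the stored value modulo π.

Each tester holds a constant number of residues at a time, so the DFA has n = poly(ℓ) states.

If the program is cyclic, write each step of a cycle as ℓ identical triples. All testers accept, so wd(L) = ℓ².

Suppose the program is not cyclic, and some tester accepts a cyclic sequence. All clause checks then hold. So at least one of the congruence checks compares two different integers, since otherwise the sequence would describe a cycle of the program. Their difference has absolute value below 2^ℓ, and thus has fewer than ℓ prime divisors. Hence ν < ℓ, and wd(L) < ℓ.

It is therefore PSPACE-hard to distinguish wd(L) < ℓ from wd(L) = ℓ². Since n = poly(ℓ), this proves part 1 and completes Theorem A. ∎

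## 7. An open case

For fixed k with 3 ≤ k ≤ 12, deciding wn(L) ≤ k from a DFA is in NP by Theorem B. We have not determined whether it is in P or NP-complete.
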